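\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rl}[1]{\textnormal{\texttt{#1}}}

\title{A Short Completeness Proof for\\ Regular Constraint Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular constraint propagation (RCP) solves string constraints by taking images and pre-images of regular languages. Hague, Je\.z, Lin, Markgraf and R\"ummer proved that it is sound and complete for the orderable fragment, which contains the straight-line and the chain-free fragments. We give a two-paragraph proof of their theorem. At an open leaf of the proof tree, the language of one side of each equation is included in the language of the other, and a solution can be read off from these inclusions. The same argument shows that every fair proof search is complete on the fragment. We also give short proofs of their characterization of chain-freeness and of their lower bound for RCP with Cut and Nielsen's rule.
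\end{abstract}

\section{Introduction}

Programs that handle text routinely concatenate, rewrite and match strings. Verifying them leads to constraints that combine string functions with regular expressions. Such constraints are undecidable in general, so the guarantees of string solvers are confined to fragments, notably the \emph{straight-line}~\cite{popl16,popl19} and the \emph{chain-free}~\cite{chain} constraints.

One of the simplest solving methods is \emph{regular constraint propagation} (RCP). It keeps a regular language of candidate values for each variable and narrows these languages by pushing them through the equations. The main theorem of Hague et al.~\cite[Theorem~4.2]{rcp} states that RCP is sound and complete for \emph{orderable} constraints, a class containing both fragments above.

Their proof simulates the elimination of equations inside a proof system that never removes one. It marks equations in the sequents and maintains two invariants over all open branches. The invariants are checked separately for intersection, forward propagation and backward propagation, using one equisatisfiability lemma for each direction. As the authors point out, the argument does not directly produce a solution of a satisfiable constraint.

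\paragraph{Contributions.}
Our \textbf{first contribution} is a simpler proof of this theorem in its full generality (Theorem~\ref{thm:main}). We examine a single open leaf and write down a solution of it. The proof eliminates no equations, compares no branches and needs no equisatisfiability lemmas. One inclusion of languages covers both directions of propagation. The idea of orienting inclusions comes from work on word equations~\cite{noodler}, and the order in which we assign variables is that of directional arc consistency~\cite{freuder,dp}; see Section~\ref{sec:related}.

Our \textbf{second contribution} is to observe that the same argument applies to every fair proof search (Corollary~\ref{cor:fair}), so a solver need not compute an ordering.

Our \textbf{third contribution} consists of short proofs of the other two theoretical results of~\cite{rcp}: the equivalence of chain-freeness and orderability (Theorem~\ref{thm:chain}) and the lower bound (Theorem~\ref{thm:lower}). The proof of the main theorem does not depend on them. We use no result of~\cite{rcp}.

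\paragraph{Organization.}
Section~\ref{sec:example} illustrates the proof and Section~\ref{sec:system} recalls the rules. Section~\ref{sec:complete} proves completeness, and Section~\ref{sec:lower} proves the lower bound. Related work and open questions are in Sections~\ref{sec:related} and~\ref{sec:conclusion}.

\section{A Motivating Example}\label{sec:example}

Consider the following variant of an example from~\cite{rcp}:
\[
 y=zu \;\land\; y=xx \;\land\; z\in a^+ \;\land\; u\in ba^*b .
\]
Propagating forwards through $y=zu$ gives $y\in K$, where $K=a^+ba^*b$. Propagating backwards through $y=xx$ opens four branches, in which the two occurrences of $x$ range over
\[
 \{\epsilon\}\times K,\qquad a^+\times a^*ba^*b,\qquad a^+ba^*\times a^*b,\qquad K\times\{\epsilon\}.
\]
Only the third branch stays open, with $x\in a^+b$. Writing $D(v)$ for the language of the variable $v$ there, we have
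\[
 D(x)D(x)\;\subseteq\; D(y)\;\subseteq\; D(z)D(u).
\]
Now take any value from $D(x)$, say $x=ab$. By the first inclusion we may put $y=abab$. By the second, this word splits into permitted values, namely $z=a$ and $u=bab$. The general proof proceeds in the same way.

\section{The RCP Proof System}\label{sec:system}

\subsection{String Constraints}

Fix a finite alphabet $\Sigma$. A \emph{string constraint}, or \emph{sequent}, is a finite conjunction of \emph{regular constraints} $x\in L$, with $L\subseteq\Sigma^*$ regular, and \emph{equations} $x=f(y_1,\dots,y_k)$, with $f\colon(\Sigma^*)^k\to\Sigma^*$. The variables of an equation need not be distinct. A variable without a regular constraint carries $x\in\Sigma^*$ by default.

A function $f$ is \emph{forwardable} if, for regular $L_1,\dots,L_k$, the image
\[
 f(L_1,\dots,L_k)=\{f(w_1,\dots,w_k) : w_1\in L_1,\dots,w_k\in L_k\}
\]
is regular and can be computed. It is \emph{backwardable} if, for regular $L$, one can compute a representation of $f^{-1}(L)$ as a finite union of products of $k$ regular languages.

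The \emph{domain} $D(v)$ of a variable $v$ in a sequent is the intersection of the languages in its regular constraints. We extend $D$ to the sides of equations by
\[
 D\bigl(f(y_1,\dots,y_k)\bigr)=f\bigl(D(y_1),\dots,D(y_k)\bigr).
\]
Here the arguments vary independently, even if a variable is repeated. This set is used only in the analysis and need not be regular.

\subsection{The Rules}

The rules of RCP~\cite{popl22,rcp} reduce a sequent $\Gamma$ to finitely many premises.
\begin{description}
\item[\rl{Close}.] If some variable has an empty domain, there are no premises.
\item[\rl{Intersect}.] The single premise replaces $x\in L_1,\dots,x\in L_n$ by $x\in L_1\cap\dots\cap L_n$.
\item[\rl{Fwd-Prop}.] Let $\Gamma$ contain $x=f(y_1,\dots,y_k)$ and $y_1\in L_1,\dots,y_k\in L_k$, with $f(L_1,\dots,L_k)$ regular. The single premise adds $x\in f(L_1,\dots,L_k)$.
\item[\rl{Bwd-Prop}.] Let $\Gamma$ contain $x=f(y_1,\dots,y_k)$ and $x\in L$, and let $f^{-1}(L)=\bigcup_{h=1}^r L_{h,1}\times\dots\times L_{h,k}$ with all $L_{h,j}$ regular. There are $r$ premises, and the $h$-th adds $y_1\in L_{h,1},\dots,y_k\in L_{h,k}$.
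\end{description}
A finite proof tree is \emph{closed} if every branch ends in a rule application without premises. In each rule, a solution of $\Gamma$ is also a solution of some premise. Hence the system is \emph{sound}: the root of a closed tree is unsatisfiable. Along a branch the equations stay the same and the domains can only shrink.

\section{Completeness and Decidability}\label{sec:complete}

A \emph{step} is an equation $x=f(y_1,\dots,y_k)$ together with a direction.
\begin{itemize}
\item The \emph{forward} step is available if $f$ is forwardable. Its \emph{source} is the side $f(y_1,\dots,y_k)$ and its \emph{target} is $x$.
\item The \emph{backward} step is available if $f$ is backwardable. Its source is $x$ and its target is $f(y_1,\dots,y_k)$.
\end{itemize}
To \emph{perform} a step, we use \rl{Intersect} to make the domain of each variable its only regular constraint, and then apply \rl{Fwd-Prop} or \rl{Bwd-Prop}, respectively. Only the domains of variables in the target can change.

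\subsection{Orderable Constraints}

The \emph{Marking Algorithm} of~\cite{rcp} starts with all equations of a constraint and works in rounds. A round first marks each variable that has exactly one occurrence in the remaining equations. It then removes each equation that has an available step whose source contains only marked variables, and outputs that step, preferring the backward one. The algorithm stops when a round changes nothing.\footnote{In~\cite{rcp} it stops when a round marks nothing new. The two tests agree if every function has at least one argument. In all cases, a successful run under that test is a successful run under ours, with the same output.}

\begin{definition}
A constraint is \emph{orderable} if the Marking Algorithm removes all its equations. The list of steps that it outputs is the \emph{flow sequence}.
\end{definition}

Let the $i$-th step have equation $\phi_i$, source $s_i$ and target $t_i$, for $i=1,\dots,m$. The equations $\phi_i,\dots,\phi_m$ were all still present when the variables of $s_i$ were marked. Therefore
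\begin{equation}\label{F}
 \text{each variable of $s_i$ has exactly one occurrence in $\phi_i,\dots,\phi_m$.}\tag{F}
\end{equation}
This is the only property of the flow sequence that we need.

The \emph{propagation tree} is built from the input by performing steps $1,\dots,m$ in turn on every open branch, applying \rl{Close} whenever possible. It is finite and computable.

\begin{theorem}\label{thm:main}
Let $\psi$ be an orderable constraint or, more generally, a constraint whose equations are listed as available steps satisfying~\eqref{F}. Its propagation tree is closed if and only if $\psi$ is unsatisfiable. Moreover, every open leaf has a solution, and this is a solution of $\psi$.
\end{theorem}

\begin{proof}
By soundness it suffices to solve an open leaf. Let $D$ denote its domains, all of which are non-empty. We first show that
\begin{equation}\label{I}
 D(t_i)\subseteq D(s_i)\qquad\text{for } i=1,\dots,m. \tag{I}
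\end{equation}
Let $D'$ denote the domains just before step $i$ on the branch to this leaf. The step confines the target to $D'(s_i)$: going forwards it adds the constraint $t_i\in D'(s_i)$, and going backwards it restricts the arguments of $t_i$ to a product contained in the pre-image of $D'(s_i)$. Since domains only shrink, $D(t_i)\subseteq D'(s_i)$. By~\eqref{F}, no variable of $s_i$ occurs in any of the targets $t_i,\dots,t_m$, so $D'(s_i)=D(s_i)$. This proves~\eqref{I}.

Now give every variable an arbitrary value from its domain, and do the following for $i=m,\dots,1$. The current value $w$ of $t_i$ lies in $D(t_i)$, and hence in $D(s_i)$. By~\eqref{F} no variable is repeated in $s_i$, so we can reassign the variables of $s_i$, within their domains, so that $s_i$ evaluates to $w$. Again by~\eqref{F}, this affects neither $t_i$ nor $\phi_{i+1},\dots,\phi_m$. Thus $\phi_i,\dots,\phi_m$ now hold. At the end all equations hold and all values lie in their domains, so we have a solution of the leaf and of $\psi$.
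\end{proof}

\begin{corollary}
Every unsatisfiable orderable constraint has a closed RCP proof, and satisfiability of orderable constraints is decidable.
\end{corollary}

\begin{remark}
The proof also covers partial and many-valued $f$. An equation then says that $x$ is one of the values of $f$, and $f^{-1}(L)$ consists of the tuples having some value in $L$. Read~\eqref{I} as follows: every assignment within $D$ to the variables of $t_i$ extends, within $D$, to the variables of $s_i$ so that $\phi_i$ holds. Step $i$ establishes this property, shrinking the domains of the target preserves it, and the second paragraph uses nothing more.
\end{remark}

The order of the steps need not be known in advance. Call a proof search \emph{fair} if it applies \rl{Close} whenever possible, eventually expands every other open leaf, and performs every available step infinitely often on every infinite branch.

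\begin{corollary}\label{cor:fair}
On an unsatisfiable orderable constraint, every fair search ends with a closed proof.
\end{corollary}

\begin{proof}
Otherwise K\H{o}nig's lemma gives an infinite branch, on which no domain is empty. By fairness, steps $1,\dots,m$ are performed on it in this order, possibly with other steps in between. Let $D_i$ denote the domains just after the $i$-th of them. As above, $D_i(t_i)\subseteq D_i(s_i)$.

By~\eqref{F}, each variable $v$ occurs in at most one source. Put $D(v)=D_i(v)$ if $v$ occurs in $s_i$, and $D(v)=D_m(v)$ if it occurs in no source. A variable of $t_i$ can occur in $s_j$ only if $j>i$, so
\[
 D(t_i)\subseteq D_i(t_i)\subseteq D_i(s_i)=D(s_i).
\]
The second paragraph of the proof of Theorem~\ref{thm:main} now yields a solution, a contradiction.
\end{proof}

\subsection{The Straight-Line Fragment}

A constraint is \emph{straight-line} if its equations can be listed as $x_i=f_i(\bar y_i)$, where each $f_i$ is backwardable and $x_i$ occurs neither in $\bar y_i$ nor in an earlier equation.

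\begin{corollary}
Straight-line constraints are orderable, and the unsatisfiable ones have closed proofs that do not use \rl{Fwd-Prop}.
\end{corollary}

\begin{proof}
While equations remain, the left-hand side of the last of them occurs only once among them, so the Marking Algorithm makes progress. For the second claim, take all steps backwards and in reverse order. This list satisfies~\eqref{F}.
\end{proof}

\subsection{The Chain-Free Fragment}

Consider a system of equations $t=\mathcal T(t')$, where $t$ and $t'$ are concatenations of variables and constants, and $\mathcal T$ is a rational transduction, possibly the identity. The nodes of its \emph{splitting graph} are the occurrences of variables. There is an edge $p\to q$ if the side opposite to $p$ contains an occurrence $p'\ne q$ of the same variable as $q$. The system is \emph{chain-free}~\cite{chain} if this graph has no directed cycle, where loops count as cycles.

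The \emph{normal form} of the system replaces each equation that is not already of the shape $x=f(\bar y)$ by three equations with fresh variables $u$ and $v$:
\begin{equation}\label{nf}
 u=t,\qquad v=t',\qquad u=\mathcal T(v).
\end{equation}
We read a concatenation as a function with one argument for each variable occurrence. It is then forwardable, since regular languages are closed under concatenation. It is also backwardable: take one product for each choice of the states of an automaton at the boundaries of the arguments. Images and pre-images of regular languages under rational transductions are effectively regular~\cite[Chapter~III]{berstel}. So every equation of the normal form has both steps available.

\begin{theorem}\label{thm:chain}
A system is chain-free if and only if its normal form is orderable. In particular, RCP is sound and complete for chain-free constraints.
\end{theorem}

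\begin{proof}
Call a non-empty set $R$ of equations a \emph{knot} if each side of each of its equations contains a variable that is repeated in $R$, that is, occurs at least twice in $R$.

\emph{The splitting graph has a cycle if and only if the system contains a knot.}
In a knot, the side opposite to any node contains a repeated variable. So every node of the knot has an edge to a node of the knot, and there is a cycle. Conversely, given a cycle, let $R$ consist of the equations it visits. Each edge $p\to q$ of the cycle has a witness $p'$, and $p'$ and $q$ are distinct occurrences of one variable in $R$. Every equation of $R$ has a node of the cycle on one side and a witness on the other, so $R$ is a knot.

\emph{The system contains a knot if and only if its normal form does.}
The fresh variables $u$ and $v$ occur exactly twice each. Hence a knot containing one of the equations~\eqref{nf} contains all three. The three satisfy the knot condition exactly when both $t$ and $t'$ contain a repeated variable, which is the condition for $t=\mathcal T(t')$.

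\emph{The normal form contains a knot if and only if it is not orderable.}
If the Marking Algorithm fails, the remaining equations form a knot, since a side without repeated variables would be fully marked and its equation removed. If it succeeds and $R$ is non-empty, then by~\eqref{F} the source of the earliest equation of $R$ has no variable repeated in $R$. So $R$ is not a knot.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The constraint
\begin{equation}\label{hard}
 xyxy=yxyx\;\land\; x\in a^+\;\land\; y\in a^*ba^*
\end{equation}
is unsatisfiable, since the first $b$ comes later on the left than on the right. Following~\cite[Section~5 and Appendix~B]{rcp}, we try to refute it with \rl{Close}, \rl{Intersect} and the following rules.
\begin{description}
\item[Propagation.] Given an equation $s=t$, in either orientation, and constraints $x\in L_x$ and $y\in L_y$, let $K$ be the language obtained by substituting $L_x$ and $L_y$ into $s$. Write $\{(v,w): t(v,w)\in K\}$ as a finite union of products of regular languages. Each product gives a premise that adds the corresponding constraints on $x$ and $y$. This is a forward step followed by a backward step, through an auxiliary variable that names both sides.
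\item[\rl{Cut}.] For a variable $z$ and a regular language $L$, branch on $z\in L$ and $z\in\Sigma^*\setminus L$.
\item[\rl{Nielsen}.] If the two sides begin with $x$ and $y$, branch on the substitutions $x\mapsto y$, $x\mapsto yx$ and $y\mapsto xy$, and cancel the common first variable. The case $y\mapsto xy$ yields finitely many premises with new regular constraints. Whenever $(x,y)=(v,vw)$ satisfies the old regular constraints, $(v,w)$ must satisfy the new ones in one of these premises. There is a mirror-image rule for the ends of the two sides.
\end{description}

\begin{theorem}[{\cite[Corollary~5.2]{rcp}}]\label{thm:lower}
Constraint~\eqref{hard} has no closed proof in this system.
\end{theorem}

\begin{proof}
Suppose there is a closed proof. It involves finitely many regular languages, counting the languages $K$. Let $n$ bound the numbers of states of deterministic automata for them, and put $N=n!$. From every state of these automata, the words $a^N,a^{2N},a^{3N},\dots$ all lead to the same state. Write $w\approx w'$ if none of the languages separates $w$ from $w'$, and put
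\[
 \alpha=a^N,\qquad \beta=a^Nba^N .
\]
Then $\alpha\beta\approx\beta\approx\beta\alpha$. For $j\ge1$, let $E_j$ be the equation $xyx^jy=yx^jyx$. At $(x,y)=(\alpha,\beta)$, both sides of $E_j$ evaluate to words $\approx a^Nba^Nba^N$.

Call a sequent \emph{good} if its equation is some $E_j$ and $(\alpha,\beta)$ satisfies its regular constraints. The root is good. We show that each good sequent of the proof has a good premise, which is impossible in a finite tree.

\rl{Close} does not apply to a good sequent, and the claim is immediate for \rl{Intersect} and \rl{Cut}. For propagation, $t(\alpha,\beta)\approx s(\alpha,\beta)\in K$, so $(\alpha,\beta)$ lies in one of the products. For \rl{Nielsen}, substituting $y\mapsto xy$ and cancelling the first $x$ turns $E_j$ into $E_{j+1}$. Since $\alpha\beta\approx\beta$, the pair $(\alpha,\alpha\beta)$ satisfies the old regular constraints, so $(\alpha,\beta)$ satisfies the new ones in some premise. The mirror-image rule is handled in the same way, using $y\mapsto yx$ and $\beta\alpha\approx\beta$.
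\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{String Solving.}
The orderable fragment, the Marking Algorithm and the main statements of Theorems~\ref{thm:main}, \ref{thm:chain} and~\ref{thm:lower} are due to Hague et al.~\cite{rcp}. Their rules come from~\cite{popl22} and are implemented in OSTRICH2~\cite{ostrich2}. Completeness was known earlier for backward propagation on straight-line constraints~\cite{popl19}, and for forward propagation on tree-shaped concatenation constraints~\cite{certistr}.

The closest relative of our proof is the \emph{stability} method of Blahoudek et al.~\cite{noodler}. They show that a word equation is solvable if the variables have non-empty languages under which its two sides have the same language. For chain-free systems, which they describe by acyclic inclusion graphs, they need only one inclusion per equation. Condition~\eqref{I} is that form of stability. Their stability theorem is specific to concatenation, and its proof fixes shortest lengths and propagates individual letters. We do not use it, because under~\eqref{F} the inclusions yield a solution directly, for arbitrary functions.

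\paragraph{Constraint Networks and Finite Monoids.}
Pruning domains along an ordering and then choosing values in the opposite order is a classical technique. It appears in the work of Freuder~\cite{freuder} and Dechter and Pearl~\cite{dp} on backtrack-free search, and in Yannakakis's algorithm for acyclic joins~\cite{yann}. In those terms, Theorem~\ref{thm:main} says that each open leaf is directionally consistent.

In Section~\ref{sec:lower}, the family $E_j$ and the plan of following one branch that never closes are taken from~\cite{rcp}. We replace the analysis of co-finite unary languages given there by a single pair of words. The word $a^{n!}$ is the standard idempotent power from the theory of finite monoids~\cite{almeida}.

\section{Conclusion and Future Work}\label{sec:conclusion}

RCP is complete for orderable constraints because each step establishes an inclusion that no later step of the flow sequence can destroy. At an open leaf, these inclusions produce a solution. Orderability is a condition on the equations alone, while RCP also refutes many constraints outside the fragment by exploiting their regular languages. It would be interesting to characterize all the constraints it refutes. Section~\ref{sec:lower} suggests looking at solvability in finite monoids.

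\end{document}
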